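\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}
\newtheorem{note}[theorem]{\sc Note}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\fin}{\hspace*{\fill}$\square$\vspace*{2mm}}

\begin{document}

\title[Horizontal broken lines]{The joinability problem for horizontal broken lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how many constant pieces a control needs in the Chow--Rashevskii theorem. In a Carnot group of corank $c$ we show that $c+2$ pieces suffice, which is sharp for every rank and corank. In step at most $s$ the worst case is $c^{1-1/s}$, up to absolute constants. We prove corresponding bounds for all smooth bracket generating systems, with paths of length comparable to the distance.
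\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\dots,X_m$ be smooth bracket generating vector fields on a manifold $M$ of dimension $N$, and write $X_v:=\sum v^iX_i$ for $v\in\bR^m$. The \emph{rank} at $p\in M$ is the dimension $r$ of the span of the vectors $X_i(p)$, and the \emph{corank} is $N-r$. The \emph{step} at $p$ is the least $s$ such that the brackets of length $\le s$ span $T_pM$. A \emph{horizontal broken line with $k$ links} follows the flows of $X_{v_1},\dots,X_{v_k}$ in turn, each for unit time. Links with $v_i=0$ are allowed, and the length is $\sum|v_i|$. If the line starts at $p$, it ends at
\[
E_k(v_1,\dots,v_k):=e^{X_{v_k}}\circ\cdots\circ e^{X_{v_1}}(p).
\]
The Chow--Rashevskii theorem \cite{Ch,Ra} says that for $k$ large the map $E_k$ is \emph{open at the origin}: it sends each neighbourhood of $0$ onto a neighbourhood of $p$.

The model case is a Carnot group $G$. This is a simply connected Lie group with graded Lie algebra $\fg=V_1\oplus\cdots\oplus V_s$ generated by $V:=V_1$, and the $X_i$ are the left invariant fields given by a basis of $V$. Starting from the identity, we have $E_k(v_1,\dots,v_k)=\exp v_1\cdots\exp v_k$. We denote by $\ell(G)$ the least $k$ for which this map is onto. In the Heisenberg group, for instance, $E_2$ has dense image but misses the centre apart from the identity, and $\ell(G)=3$.

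\medskip
This paper is about the following question.

\medskip\noindent
{\sc The joinability problem.}
\emph{How many links may be needed to join two points by a horizontal broken line?}

\medskip
That $\ell(G)$ is finite is a lemma of Folland and Stein \cite[Lemma 1.40]{FS}. The usual construction by commutators of flows, which also enters the comparison of distances by Nagel, Stein and Wainger \cite{NSW}, spends on each bracket a number of links exponential in its length. Krener's argument \cite{Kr} reaches an open set with $N$ links, and retracing the path gives the classical bound $2N-1$; see also \cite{Gro}. We know of no better general estimate.

The least number of links has been studied for particular groups. Greshnov and Zhukov \cite{GZ} proved that $3$ links suffice in step $2$ and corank $1$, and that $7$ links suffice in the canonical groups of step $3$ and corank $2$. Greshnov \cite{Gre} found the exact value $4$ for the Engel group. For free Carnot groups, the Zariski closures of the images of $E_k$ are the signature varieties of piecewise linear paths, studied by Am\'endola, Friz and Sturmfels \cite{AFS}.

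We determine the worst case exactly in terms of the rank and the corank, and up to absolute constants in terms of the corank and the step.

\begin{theorem}\label{t:carnot}
Let $c\ge1$ and $s\ge2$, and let $G$ be a Carnot group of corank $c$ and step at most $s$. Then:
\begin{itemize}
\item[\rm(i)] $\ell(G)\le c+2$. For all $r\ge2$ and $c\ge1$, equality holds for some Carnot group of rank $r$ and corank $c$.
\item[\rm(ii)] $\ell(G)\le 4\,c^{1-1/s}$. For all $c\ge1$ and $s\ge2$, some Carnot group of corank $c$ and step at most $s$ has $\ell(G)>\frac13\,c^{1-1/s}$.
\end{itemize}
\end{theorem}

In particular, the bound $7$ of \cite{GZ} drops to the optimal $4$. The extremal groups for (i) are described in \S\ref{ss:examples}.

Part (i) rests on the fact that each new link gains at least two dimensions as long as there is room for them (Proposition \ref{p:two}). This also halves the number of pieces in Krener's theorem for control-affine systems. Part (ii) rests on a stronger fact: if a link gains only $\delta$ dimensions, then at most $\delta^s$ were missing (Proposition \ref{p:growth}).

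Several ideas come from the theory of secant varieties, which is the commutative counterpart of our problem. Lemma \ref{l:two} is an analogue for flows of Palatini's lemma, cf.\ \AA dlandsvik \cite{Ad}. Retracing a path corresponds to the doubling argument of Blekherman and Teitler \cite{BT}. The number $c+2$ parallels the codimension bound for real ranks, see Blekherman and Sinn \cite{BS}.

\smallskip
We then pass to arbitrary systems, where the rank and the step may vary from point to point. Let $d$ be the Carnot--Carath\'eodory distance, that is, the infimum of $\int|v(t)|\,dt$ over the solutions of $\dot x=X_{v(t)}(x)$ joining two points.

\begin{theorem}\label{t:general}
Let $c\ge1$ and $s\ge2$. Let $K\subset M$ be a compact set at each point of which the corank is at most $c$ and the step is at most $s$. There exist $\varepsilon,C>0$ such that any $x\in K$ and $y\in M$ with $d(x,y)<\varepsilon$ are joined by a horizontal broken line of length at most $C\,d(x,y)$ having at most
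\[
\min\bigl\{\,c+2,\ 4s\,c^{1-1/s}\bigr\}
\]
links.
\end{theorem}

By Theorem \ref{t:carnot} and dilation invariance, neither the number $c+2$ nor the exponent $1-1/s$ can be lowered.

\section{Broken lines with $c+2$ links}

\subsection{Regular loops}

When the corank is positive, the differential of $E_k$ at $0$ is not onto. We therefore look for other points of the same fibre where it is.

\begin{definition}
A control $u\in(\bR^m)^k$ is a \emph{regular loop} at $p$, with $k$ links, if $E_k(u)=p$ and $dE_k(u)$ is onto.
\end{definition}

Appending zero links to a regular loop gives a regular loop. For $u=(v_1,\dots,v_j)$ we set $\bar u:=(-v_j,\dots,-v_1)$.

\begin{lemma}\label{l:loop}
\begin{itemize}
\item[\rm(a)] If $dE_j(u)$ is onto, then $(u,\bar u)$ is a regular loop with $2j$ links.
\item[\rm(b)] If the image of $dE_j(u)$ and the vectors $X_i(E_j(u))$ together span the tangent space, then $(u,0,\bar u)$ is a regular loop with $2j+1$ links.
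\item[\rm(c)] If a Carnot group $G$ has a regular loop with $k$ links, then $\ell(G)\le k$.
\end{itemize}
\end{lemma}

\begin{proof}
The links $\bar u$ define a local diffeomorphism which sends $E_j(u)$ back to $p$. Keeping them fixed and varying the other links gives (a) and (b).

In (c), the image of $E_k$ contains a neighbourhood of the identity. Let $D_\lambda$ be the dilation, i.e.\ the automorphism acting by $\lambda^i$ on $V_i$. Since $D_\lambda E_k(u)=E_k(\lambda u)$, the image is invariant under dilations, so it is all of $G$.
\end{proof}

\subsection{Two dimensions for each link}

Let $\Omega\subset\bR^m$ be a non-empty open cone, i.e.\ an open set invariant under multiplication by positive numbers. Our theorems only use $\Omega=\bR^m$; other cones are needed for Remark \ref{r:krener}.

\begin{proposition}\label{p:two}
Let $c$ be the corank at $p$. Then:
\begin{itemize}
\item[\rm(a)] For $j=1+\lceil c/2\rceil$ there are arbitrarily small $u\in\Omega^j$ at which $dE_j$ is onto.
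\item[\rm(b)] There are arbitrarily small regular loops at $p$ with $c+2$ links.
\end{itemize}
\end{proposition}

We use the bracket generating hypothesis in the following form:

\smallskip\noindent
$(*)$ \emph{The fields $X_1,\dots,X_m$ cannot all be tangent to a non-empty submanifold of dimension less than $N$.}

\smallskip\noindent
Indeed, their brackets would be tangent to it as well. The inductive step for the proposition is the next lemma.

\begin{lemma}\label{l:two}
Let $Y\subset M$ be a submanifold of dimension $a\le N-2$, and let $y_0\in Y$. The map $F(y,v):=e^{X_v}(y)$ has rank at least $a+2$ at points of $Y\times\Omega$ arbitrarily close to $(y_0,0)$.
\end{lemma}

\begin{proof}
Suppose that $\rank dF\le a+1$ at all points of $Y\times\Omega$ near $(y_0,0)$. The cone $\Omega$ spans $\bR^m$. By $(*)$, after moving $y_0$ slightly within $Y$, there is $v_0\in\Omega$ with $X_{v_0}(y_0)\notin T_{y_0}Y$. Choose coordinates
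\[
(\xi,\tau,\zeta)\in\bR^a\times\bR\times\bR^{N-a-1}
\]
centred at $y_0$, such that $Y=\{\tau=0,\ \zeta=0\}$ and $X_{v_0}=\partial/\partial\tau$.

Consider $\Psi(y,t,v):=e^{tX_v}(y)$ near $(y_0,0,v_0)\in Y\times\bR\times\bR^m$. By the inverse function theorem, $\xi\circ\Psi$, $\tau\circ\Psi$ and $v$ are local coordinates on the source. In these coordinates
\[
\Psi(\xi,\tau,v)=\bigl(\xi,\tau,h(\xi,\tau,v)\bigr),\qquad (\xi,\tau)\in P,\quad v\in Q,
\]
where $P$ is a small ball centred at $0$ and $Q\subset\Omega$ is a small ball centred at $v_0$. We have $h(\xi,\tau,v_0)=0$. The function $\tau\circ\Psi$ vanishes for $t=0$ and has positive derivative in $t$, so $\tau$ and $t$ have the same sign.

For $t>0$ we have $\Psi(y,t,v)=F(y,tv)$ with $tv\in\Omega$, and hence $\rank d\Psi\le a+1$. Thus $\partial h/\partial v=0$ for $\tau>0$. Since $Q$ is connected, $h$ vanishes for $\tau>0$. Put
\[
Z:=\{(\xi,\tau,0)\mid(\xi,\tau)\in P,\ \tau>0\}.
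\]
For each $v\in Q$, every point of $Z$ is of the form $e^{tX_v}(y)$ with $t>0$, and it stays in $Z$ when $t$ varies slightly. So $X_v$ is tangent to $Z$. As $Q$ spans $\bR^m$ and $\dim Z=a+1<N$, this contradicts $(*)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:two}]
We claim that for every integer $j$ with $1\le j\le1+c/2$ there are arbitrarily small $u\in\Omega^j$ such that
\begin{equation}\label{eq:rank}
\rank dE_j(u)\ge a_j:=N-c+2(j-1).
\end{equation}
For $j=1$ this holds because $dE_1(0)$ has rank $N-c$. Suppose it holds for some $j\le c/2$, so that $a_j\le N-2$. Choose a small submanifold of $\Omega^j$ through $u$, of dimension $a_j$, which $E_j$ embeds onto a submanifold $Y\subset M$. Lemma \ref{l:two} applied to $Y$ gives the claim for $j+1$.

If $c$ is even, take $j=1+c/2$. Then $a_j=N$, which proves (a). Lemma \ref{l:loop}(a) gives a regular loop with $2j=c+2$ links.

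If $c$ is odd, take $j=(c+1)/2$. Then $a_j=N-1$, and we obtain a hypersurface $Y$ as above. By $(*)$ there are $y=E_j(u')\in Y$ and $v\in\Omega$ with $X_v(y)\notin T_yY$. Lemma \ref{l:loop}(b) shows that $(u',0,\bar u')$ is a regular loop with $2j+1=c+2$ links. Moreover, $dE_{j+1}$ is onto at $(u',0)$, hence at $(u',tv)$ for small $t>0$. This proves (a).
\end{proof}

\begin{remark}\label{r:krener}
Consider a system with drift $\dot x=f_0(x)+\sum_{i=1}^q w_if_i(x)$. Assume that $f_0,\dots,f_q$ are bracket generating and that $w$ ranges over a non-empty open set $U\subset\bR^q$. Apply Proposition \ref{p:two}(a) to $\Omega=\{t(1,w)\mid t>0,\ w\in U\}$. It shows that controls with $1+\lceil c/2\rceil$ constant pieces reach an open set in arbitrarily short positive time. When the rank at $p$ is at least $2$, this is at most $\lceil N/2\rceil$ pieces, against $N$ in \cite{Kr}.
\end{remark}

\subsection{Proof of Theorem \ref{t:carnot}(i)}

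Proposition \ref{p:two}(b) and Lemma \ref{l:loop}(c) give $\ell(G)\le c+2$. Equality holds in Example \ref{ex:filiform} below.
\fin

\subsection{Examples where the bounds are attained}\label{ss:examples}

Both examples use the apolarity argument familiar from Sylvester's theory of binary forms.

\begin{example}\label{ex:filiform}
On $\bR^{c+2}$, with coordinates $(x,z_0,\dots,z_c)$, let
\[
X_1=\frac{\partial}{\partial x},\qquad X_2=\sum_{j=0}^c x^j\frac{\partial}{\partial z_j}.
\]
The fields $(\operatorname{ad}X_1)^iX_2$, $0\le i\le c$, commute with each other, and together with $X_1$ they form a frame. This is the left invariant frame of the model filiform group $G_c$, which has rank $2$ and corank $c$. We claim that the image of $E_{c+1}$ meets the $z_c$-axis only at the origin.

Let a broken line with $k=c+1\ge2$ links go from $0$ to $(0,\dots,0,z)$. Let $x_0=0,\ x_1,\dots,x_k=0$ be the $x$-coordinates of its vertices, and set
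\[
P(x):=\prod_{i=1}^k(x-x_i),\qquad P'(x)=\sum_{j=0}^c p_jx^j.
\]
Along the $i$-th link, with control $(\alpha,\beta)$, the function $\sum p_jz_j$ changes by
\[
\beta\int_0^1P'(x_{i-1}+\alpha t)\,dt.
\]
If $\alpha\ne0$, this equals $\frac\beta\alpha\bigl(P(x_i)-P(x_{i-1})\bigr)=0$. If $\alpha=0$, it equals $\beta P'(x_i)$. This is also zero, since $x_{i-1}=x_i$ is then a multiple root of $P$; for $i=1$ we use $x_0=x_k$. Summing over the links gives $(c+1)z=0$, as claimed. Hence $\ell(G_c)\ge c+2$.

The group $G_c\times\bR^{r-2}$ has rank $r$ and corank $c$. Its broken lines project to broken lines of $G_c$, so it also needs $c+2$ links. In this group $\rank dE_j\le2j+r-2$, so Proposition \ref{p:two}(a) is sharp too.
\end{example}

\begin{example}
If each link must follow one of the fields $X_i$ itself, the classical bound $2N-1$ cannot be improved. On $\bR^N$, $N\ge2$, take $X_1=\partial/\partial x$ and $X_2=\sum_{j=1}^{N-1}x^j\,\partial/\partial z_j$. Consider such a path from $0$ to $(0,\dots,0,z)$ with $z\ne0$. Let $b_1,\dots,b_q$ be the distinct non-zero values of $x$ on its $X_2$-links.

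If $q\le N-2$, write $x^{N-1-q}\prod(x-b_i)=\sum_{j=1}^{N-1}p_jx^j$. Then $\sum p_jz_j$ is constant along the path, which forces $z=0$. So there are at least $N-1$ links along $X_2$, at distinct non-zero values of $x$. Visiting these values and returning to $x=0$ takes at least $N$ links along $X_1$.
\end{example}

\section{When do fewer links suffice?}

The group $G_c$ has step $c+1$, the largest possible for its corank. We show here that a small step forces the images of the maps $E_k$ to grow faster. We work modulo a subgroup, which will allow us to treat the singular points of a general system.

\subsection{A growth inequality}

Let $G$ be a Carnot group of step at most $s$, where $s\ge2$. We identify $G$ with $\fg$ by the exponential map, so that the group law is polynomial. In this subsection and the next, a bar over a set denotes its real Zariski closure. Recall that the closure of the image of a polynomial map defined on a vector space is irreducible, and that its dimension is the maximal rank of the differential.

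Let $L=\exp\fl$ be a connected subgroup of $G$. For $k\ge1$ we put
\[
\Gamma_k:=(\exp V)^k,\qquad \rho_k:=\codim\overline{L\Gamma_k}.
\]
Thus $L\Gamma_k$ is the image of the polynomial map
\[
P_k:\fl\times V^k\to G,\qquad P_k(\lambda,u):=\exp\lambda\cdot E_k(u).
\]

\begin{proposition}\label{p:growth}
For all $k\ge1$:
\begin{itemize}
\item[\rm(a)] If $L$ is trivial, then $\rho_k\le(\rho_k-\rho_{k+1})^s$.
\item[\rm(b)] For any $L$, we have $\rho_k\le(\rho_k-\rho_{k+s})^s$.
\end{itemize}
\end{proposition}

The main point is that a link which gains few dimensions may be confined to a small linear subspace of $V$.

\begin{lemma}\label{l:subspace}
For each $k\ge1$ there is a linear subspace $W_k\subset V$ of dimension $\rho_k-\rho_{k+1}$ such that
$\overline{L\Gamma_k\exp W_k}=\overline{L\Gamma_{k+1}}$.
\end{lemma}

\begin{proof}
If $\rho_k=0$, take $W_k=0$. Suppose $\rho_k>0$. For $q\in\fl\times V^k$, let $T(q)\subset\fg$ be the image of $dP_k(q)$, brought to the identity by left translation.

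Near a point of maximal rank, $P_k$ is a submersion onto a submanifold of positive codimension. By $(*)$, there is therefore a point $q$ of maximal rank with $V\not\subset T(q)$. So each of the two conditions
\[
\codim\bigl(T(q)+\bR v\bigr)\le\rho_k-1,\qquad \rank dP_{k+1}(q,v)\ \text{is maximal}
\]
defines a non-empty Zariski open set of pairs $(q,v)$. Fix a pair satisfying both. The first condition implies that $\codim T(q)=\rho_k$ and $v\notin T(q)$.

Translate the image of $dP_{k+1}(q,v)$ on the right by $\exp(-v)$ and on the left by $P_k(q)^{-1}$. It becomes $T(q)+A(V)$, where $A:V\to\fg$ is the linear map
\[
A(w):=\frac{d}{dt}\Big|_{t=0}\exp(v+tw)\exp(-v).
\]
The composite $V\to\fg/T(q)$ thus has rank $\rho_k-\rho_{k+1}$. It does not vanish at $v$, because $A(v)=v$. Let $W_k$ be a complement to its kernel with $v\in W_k$.

The space $\fl\times V^k\times W_k$ contains $(q,v)$, and the restriction of $P_{k+1}$ to it has the same rank at $(q,v)$ as $P_{k+1}$. So $\overline{L\Gamma_k\exp W_k}$ has the same dimension as the irreducible set $\overline{L\Gamma_{k+1}}$ containing it, and the two are equal.
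\end{proof}

\subsection{Proof of Proposition \ref{p:growth}}

In case (a) put $W:=W_k$ and $\delta:=\rho_k-\rho_{k+1}$. In case (b) put $W:=W_k+\cdots+W_{k+s-1}$ and $\delta:=\rho_k-\rho_{k+s}$. In both cases $\dim W\le\delta$. Let $H$ be the connected subgroup whose Lie algebra is generated by $W$. Then
\begin{equation}\label{eq:witt}
\dim H\le\delta^s.
\end{equation}
This is clear for $\delta\le1$. For $\delta\ge2$ and $j\ge2$, Witt's formula shows that the $j$-th layer of the free Lie algebra on $\delta$ generators has dimension at most $\delta^j/j\le\delta^j-\delta^{j-1}$. Adding the layers gives \eqref{eq:witt}.

Let $Z:=\overline{L\Gamma_kH}$. It is invariant under right translations by $H$, and
\[
\dim Z\le\dim G-\rho_k+\dim H.
\]
By \eqref{eq:witt}, it is enough to prove that $Z=G$.

\smallskip\noindent
\textbf{Case (a).} Lemma \ref{l:subspace} gives $\Gamma_{k+1}\subset Z$. For every $v\in V$ it follows that
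\[
\exp v\cdot\Gamma_kH\subset\Gamma_{k+1}H\subset Z,
\]
and so $\exp v\cdot Z\subset Z$. The set $Z$ contains the identity, and every element of $G$ is a product of elements of $\exp V$. Hence $Z=G$.

\smallskip\noindent
\textbf{Case (b).} If $k\le i<k+s$ and $L\Gamma_i\subset Z$, then $L\Gamma_i\exp W_i\subset Z$, and Lemma \ref{l:subspace} gives $L\Gamma_{i+1}\subset Z$. Therefore
\begin{equation}\label{eq:inZ}
L\Gamma_{k+s}\subset Z.
\end{equation}

Suppose that $Z\ne G$. Let $Z^\circ$ be the set of $z\in Z$ such that $df(z)\ne0$ for some polynomial $f$ vanishing on $Z$. This set is Zariski open in $Z$. It is non-empty, as one sees by taking a non-zero $f$ of least degree. Hence it meets the dense subset $L\Gamma_kH$. It is also invariant under right translations by $H$, which are polynomial automorphisms preserving $Z$. So $Z^\circ$ contains a point $y\in L\Gamma_k$.

Let $f$ be any polynomial vanishing on $Z$. By \eqref{eq:inZ},
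\[
f\bigl(y\exp(t_1v_1)\cdots\exp(t_jv_j)\bigr)=0
\]
for all $j\le s$, $v_i\in V$ and $t_i\in\bR$. Differentiating once in each $t_i$ at $0$, we get $(X_{v_1}\cdots X_{v_j}f)(y)=0$. So all brackets of length at most $s$ annihilate $f$ at $y$. They span $T_yG$, hence $df(y)=0$. This contradicts $y\in Z^\circ$.
\fin

\begin{corollary}\label{c:count}
Suppose that $\rho_1\le c$, where $c\ge1$. Then $\rho_k=0$ for some $k\le2s\,c^{1-1/s}$. If $L$ is trivial, then $\rho_k=0$ for some $k\le2c^{1-1/s}$.
\end{corollary}

\begin{proof}
Let $b=1$ if $L$ is trivial and $b=s$ otherwise. Put $\sigma_i:=\rho_{1+ib}$ and $\theta:=1-1/s\ge1/2$. Proposition \ref{p:growth} gives $\sigma_{i+1}\le\sigma_i-\sigma_i^{1/s}$. When $\sigma_i>0$, the concavity of $t\mapsto t^\theta$ yields
\[
\sigma_{i+1}^\theta\le\sigma_i^\theta-\theta\,\sigma_i^{\theta-1}\sigma_i^{1/s}=\sigma_i^\theta-\theta.
\]
So $\sigma_i>0$ implies $1\le c^\theta-i\theta$, and hence $i\le2c^\theta-2$. Thus $\sigma_i=0$ for some $i\le2c^\theta-1$. The corresponding index satisfies $k=1+ib\le2b\,c^\theta$.
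\end{proof}

\subsection{Proof of Theorem \ref{t:carnot}(ii)}

Take $L$ trivial, so that $\rho_1=c$. By Corollary \ref{c:count}, there is $k\le2c^{1-1/s}$ such that $dE_k$ is onto somewhere. Parts (a) and (c) of Lemma \ref{l:loop} give $\ell(G)\le2k\le4c^{1-1/s}$.

For the lower bound, let $m\ge2$ be the least integer such that the free Carnot group of rank $m$ and step $s$ has corank at least $c$. Factor out a line in the last non-zero layer, and repeat until the corank equals $c$. We obtain a Carnot group $G$ of rank $m$, corank $c$ and step at most $s$. If $E_k$ is onto then $km\ge m+c$, so $\ell(G)>c/m$.

It remains to check that $m\le3c^{1/s}$. This is clear for $m=2$. Otherwise put $q:=m-1\ge2$. By Witt's formula, the $s$-th layer of the free Lie algebra on $q$ generators has dimension at least
\[
\frac1s\Bigl(q^s-\sum_{1\le j\le s/2}q^j\Bigr)\ge\frac{q^s}{2s}.
\]
This dimension is less than $c$, by the minimality of $m$. Hence $q<(2sc)^{1/s}\le2c^{1/s}$, and $m<3c^{1/s}$.
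\fin

\subsection{Arbitrary bracket generating systems}

For a word $I$ of length $|I|$ in the letters $1,\dots,m$, let $X_I$ be the corresponding iterated bracket. Let $B_\eta\subset\bR^N$ be the open ball of radius $\eta$ centred at $0$. We need two known tools.

\begin{note}\label{n:tools}
The first is the scaling theorem of Nagel, Stein and Wainger \cite{NSW}. For the form given here see \cite[Chapter 2]{St} and \cite[Section 7]{SS}.

\smallskip
\emph{Suppose that the $X_I$ with $|I|\le s$ span $TM$, and let $K\subset M$ be compact. There are $\delta_0,a>0$ and, for $x\in K$ and $0<\delta\le\delta_0$, smooth open embeddings $\Phi_{x,\delta}:B_1\to M$ with $\Phi_{x,\delta}(0)=x$, such that the fields $Y_i^{x,\delta}:=\Phi_{x,\delta}^*(\delta X_i)$ have the following properties:}
\begin{itemize}
\item[(1)] \emph{For each $j$ they are bounded in $C^j(B_1)$, uniformly in $x$ and $\delta$.}
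\item[(2)] \emph{At each point of $B_1$, some $N$ of the brackets $Y_I^{x,\delta}$ with $|I|\le s$ have determinant at least $a$ in absolute value.}
\end{itemize}

\smallskip
The second is the stability of submersions, a consequence of the inverse function theorem. \emph{Let smooth maps $E^n$ converge to $E$ in the $C^1$ topology near $u$, and let $dE(u)$ be onto. For each small neighbourhood $U$ of $u$, some fixed neighbourhood of $E(u)$ lies in $E^n(U)$ for all large $n$.}
\end{note}

\begin{lemma}\label{l:nilpotent}
Let $Y_1,\dots,Y_m$ be smooth bracket generating fields on $B_1$ whose brackets of length $s+1$ vanish, where $s\ge2$. Suppose that the corank at $0$ is at most $c$, where $c\ge1$. Then there are arbitrarily small regular loops at $0$ with at most $4s\,c^{1-1/s}$ links.
\end{lemma}

\begin{proof}
Let $G$ be the free Carnot group with $V=\bR^m$ and brackets of length $s+1$ equal to zero. The map $v\mapsto Y_v$ extends to a Lie algebra homomorphism $w\mapsto Y_w$ on $\fg$. By Lie's theorem it integrates to a local right action of $G$.

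The orbit map $\pi(g):=0\cdot g$ is defined near the identity. It is a submersion, and it carries the left invariant field $w$ to $Y_w$. Hence, for small controls, the end-point map of the $Y_i$ is $\pi\circ E_k$, where $E_k$ is the end-point map of $G$.

Let $\fl:=\{w\in\fg\mid Y_w(0)=0\}$ and $L:=\exp\fl$. For $h\in L$ and $g\in G$ near the identity we have $\pi(hg)=\pi(g)$, so $d\pi(g)$ vanishes on $T_g(Lg)$. The image of $dP_1(0,0)$ is $\fl+V$, whose codimension is the corank of the $Y_i$ at $0$. Thus $\rho_1\le c$.

By Corollary \ref{c:count}, there is $k\le2s\,c^{1-1/s}$ such that $dP_k(\lambda,u)$ is onto on a dense set. Left translation by $L$ shows that this condition does not depend on $\lambda$. So there are arbitrarily small $u$ such that, with $g=E_k(u)$,
\[
\operatorname{Im}dE_k(u)+T_g(Lg)=T_gG.
\]
Then $d(\pi\circ E_k)(u)$ is onto, and Lemma \ref{l:loop}(a) finishes the proof.
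\end{proof}

\subsection{Proof of Theorem \ref{t:general}}

Let $k$ be the integer part of the minimum in the statement. Fix a Riemannian metric on $M$, and an open neighbourhood $M'$ of $K$ with compact closure on which the step is at most $s$. Apply the scaling theorem on $M'$, with $\delta_0\le1$.

\smallskip\noindent
\textbf{Claim.} \emph{There are $\eta\in(0,1)$ and $\delta_1\in(0,\delta_0]$ with the following property. For $x\in K$ and $\delta\le\delta_1$, every point of $B_\eta$ is joined to $0$, inside $B_1$, by a broken line of the fields $Y_i^{x,\delta}$ with $k$ links and length at most $1$.}

\smallskip
Otherwise there are $x_n\in K$, $\delta_n\to0$ and points $b_n\to0$ which are not joined to $0$ in this way by the fields $Y_i^n:=Y_i^{x_n,\delta_n}$. Write $\Phi_n:=\Phi_{x_n,\delta_n}$. By property (1) and the Arzel\`a--Ascoli theorem, we may assume that $x_n\to x_\infty\in K$ and that $Y^n_i\to Y_i$ in $C^\infty_{\rm loc}(B_1)$. The limit fields are bracket generating by property (2). Let us check the other hypotheses of Lemma \ref{l:nilpotent}.

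For $|I|=s+1$ we can write $X_I=\sum_{|J|\le s}a_{IJ}X_J$ on $M'$, with bounded coefficients. Then
\[
Y_I^n=\sum_{|J|\le s}\delta_n^{\,s+1-|J|}\,(a_{IJ}\circ\Phi_n)\,Y_J^n\longrightarrow0,
\]
so $Y_I=0$.

Next, $d\Phi_n(0)$ sends $Y^n_I(0)$ to $\delta_n^{|I|}X_I(x_n)$. By (1) and (2), the vectors $Y^n_I(0)$ with $|I|\le s$ contain a basis whose matrix has uniformly bounded inverse. So $\|d\Phi_n(0)\|\le C_1\delta_n$, with $C_1$ independent of $n$. It follows that $|X_v(x_n)|\le C_1|Y^n_v(0)|$, and in the limit
\[
|X_v(x_\infty)|\le C_1|Y_v(0)|\qquad\text{for all }v\in\bR^m.
\]
The rank of the $Y_i$ at $0$ is therefore at least the rank of the $X_i$ at $x_\infty$, and their corank at $0$ is at most $c$.

By Proposition \ref{p:two}(b) and Lemma \ref{l:nilpotent}, the fields $Y_i$ have a regular loop $u$ at $0$ with $k$ links and length less than $1/2$. Near $u$, the end-point maps of the $Y_i^n$ converge in $C^1$ to that of the $Y_i$. By the stability of submersions, for large $n$ they cover a fixed neighbourhood of $0$ using controls of length at most $1$. This contradicts $b_n\to0$ and proves the Claim.

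\smallskip
By (1), there is $C_2>0$ such that $|Y_v^{x,\delta}|\le C_2|v|$ on $B_1$ for all $x$, $\delta$ and $v$. Set $C:=2C_2/\eta$ and $\varepsilon:=\delta_1/C$. Given $x\in K$ and $y\in M$ with $0<d(x,y)<\varepsilon$, put $\delta:=C\,d(x,y)<\delta_1$.

Some horizontal path from $x$ to $y$ has a control $v(t)$ with $\int|v|<2d(x,y)=\eta\delta/C_2$. The trajectory of the fields $Y_i^{x,\delta}$ from $0$ with control $v/\delta$ stays in $B_\eta$, and $\Phi_{x,\delta}$ maps it to this path. So $y\in\Phi_{x,\delta}(B_\eta)$. Applying $\Phi_{x,\delta}$ to the broken line given by the Claim, we obtain a horizontal broken line from $x$ to $y$ with $k$ links and length at most $\delta=C\,d(x,y)$.
\fin

\begin{remark}
Our results concern the worst case. For an individual Carnot group, let $\kappa$ be the least $k$ such that $dE_k$ is onto somewhere. This number is found by computing ranks of polynomial matrices, and Lemma \ref{l:loop} together with Sard's theorem gives $\kappa\le\ell(G)\le2\kappa$. The upper bound is attained by $G_c$ for even $c$. We have not determined the best constant in Theorem \ref{t:carnot}(ii), nor whether the factor $s$ in Theorem \ref{t:general} is needed.
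\end{remark}

\begin{thebibliography}{NSW}

\bibitem[Ad]{Ad} B. \AA dlandsvik, \emph{Joins and higher secant varieties}, Math. Scand. 61 (1987), 213--222.

\bibitem[AFS]{AFS} C. Am\'endola, P. Friz, B. Sturmfels, \emph{Varieties of signature tensors}, Forum Math. Sigma 7 (2019), e10.

\bibitem[BS]{BS} G. Blekherman, R. Sinn, \emph{Real rank with respect to varieties}, Linear Algebra Appl. 505 (2016), 344--360.

\bibitem[BT]{BT} G. Blekherman, Z. Teitler, \emph{On maximum, typical and generic ranks}, Math. Ann. 362 (2015), 1021--1031.

\bibitem[Ch]{Ch} W.-L. Chow, \emph{\"Uber Systeme von linearen partiellen Differentialgleichungen erster Ordnung}, Math. Ann. 117 (1939), 98--105.

\bibitem[FS]{FS} G. B. Folland, E. M. Stein, \emph{Hardy spaces on homogeneous groups}, Math. Notes 28, Princeton Univ. Press, 1982.

\bibitem[Gre]{Gre} A. V. Greshnov, \emph{Optimal horizontal joinability on the Engel group}, Rend. Lincei Mat. Appl. 32 (2021).

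\bibitem[GZ]{GZ} A. V. Greshnov, R. I. Zhukov, \emph{Horizontal joinability in canonical 3-step Carnot groups with corank 2 horizontal distributions}, Siberian Math. J. 62 (2021).

\bibitem[Gro]{Gro} M. Gromov, \emph{Carnot--Carath\'eodory spaces seen from within}, in: Sub-Riemannian geometry, Progr. Math. 144, Birkh\"auser, 1996, 79--323.

\bibitem[Kr]{Kr} A. J. Krener, \emph{A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems}, SIAM J. Control 12 (1974), 43--52.

\bibitem[NSW]{NSW} A. Nagel, E. M. Stein, S. Wainger, \emph{Balls and metrics defined by vector fields I: Basic properties}, Acta Math. 155 (1985), 103--147.

\bibitem[Ra]{Ra} P. K. Rashevskii, \emph{Any two points of a totally nonholonomic space may be connected by an admissible line} (in Russian), Uch. Zap. Ped. Inst. im. Liebknechta, Ser. Fiz.-Mat. 2 (1938), 83--94.

\bibitem[SS]{SS} B. Stovall, B. Street, \emph{Coordinates adapted to vector fields: canonical coordinates}, Geom. Funct. Anal. 28 (2018), 1780--1862.

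\bibitem[St]{St} B. Street, \emph{Multi-parameter singular integrals}, Ann. of Math. Stud. 189, Princeton Univ. Press, 2014.

\end{thebibliography}

\end{document}
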